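# A short proof of the Yang–Baxter/3D-consistency correspondence for the H-type quad equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kels showed that every H-type quad equation of Adler, Bobenko and Suris is the saddle point equation of an asymmetric star-triangle relation. We give a short proof that quotes no beta integral and takes no degenerations. The expression whose vanishing is the saddle point equation is, after multiplication by the integrand, an exact difference. Integrating it yields the star-triangle relation. One argument covers the hyperbolic and rational cases together.

## 1. The theorem

Throughout, $\theta_2=\theta_1+\theta_3$. The asymmetric star-triangle relation is

$$
\begin{aligned}
\int_{\mathbb R}&S(\sigma_0)\,\overline V(\theta_1|\sigma_1,\sigma_0)\,V(\theta_2|\sigma_2,\sigma_0)\,\overline W(\theta_3|\sigma_0,\sigma_3)\,d\sigma_0\\
&=R(\theta_1,\theta_3)\,V(\theta_1|\sigma_2,\sigma_3)\,\overline V(\theta_2|\sigma_1,\sigma_3)\,W(\theta_3|\sigma_2,\sigma_1).
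\end{aligned}\tag{1}
$$

The 3D-consistent quad equations of H-type [1, 2] are the equations $H=0$, where $H$ is one of the following eight polynomials:

$$
\begin{aligned}
H3^{\delta,\varepsilon}&=\beta(xy+uv)-\alpha(xu+yv)+(\beta^2-\alpha^2)\Big(\delta+\varepsilon\frac{xv}{\alpha\beta}\Big),\qquad \delta,\varepsilon\in\{0,1\},\\
H2^1&=(x-v)(u-y)+(\alpha-\beta)\big(u+y+(\alpha+\beta)(x+v)-2xv-\alpha^2-\beta^2\big),\\
H2^0&=(x-v)(u-y)+(\alpha-\beta)(u+y+x+v-\alpha-\beta),\\
H1^1&=(x-v)(u-y)+(\alpha-\beta)(u+y),\\
H1^0&=(x-v)(u-y)+2(\beta-\alpha).
\end{aligned}
$$

These are the forms used in [3], up to doubling $u,y$ in $H3^{1,1}$ and relabelling $(x,v)\leftrightarrow(u,y)$ in $H3^{0,1}$.

**Theorem** (Kels [3, Theorem 2.2]). *For each $H$ in the list there are weights, depending on a parameter $0<\hbar<\pi$, with the following properties.*

1. *Relation (1) holds for all real spins and all $\theta_1,\theta_3>0$ with $\theta_2<\pi/2$. The integral converges absolutely and is not identically zero.*
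2. *As $\hbar\to0$, the integrand is $\exp(\hbar^{-1}\mathcal A+O(1))$, where*
$$\mathcal A=C(\sigma_0)+\overline\Lambda(\theta_1|\sigma_1,\sigma_0)+\Lambda(\theta_2|\sigma_2,\sigma_0)+\overline{\mathcal L}(\theta_3|\sigma_0,\sigma_3).$$
*The four terms are the leading terms of the logarithms of $S,\overline V,V,\overline W$.*
3. *A change of variables $x=h_0(\sigma_0)$, $u=h_1(\sigma_1)$, $y=h_2(\sigma_2)$, $v=h_3(\sigma_3)$, $\alpha=h(\theta_1)$, $\beta=h(\theta_2)$ turns the saddle point equation $\partial\mathcal A/\partial\sigma_0=0$ into $H=0$.*

The conventions are those of [3]. The expansion is pointwise, away from singularities of $\mathcal A$. When the saddle point equation is a sum of logarithms, it is read in exponentiated form, here $\exp(-i\,\partial\mathcal A/\partial\sigma_0)=1$. Kels rescales the variables by powers of $\hbar$ before expanding, and we have built this rescaling into the weights. His prefactor $\hbar^{-1/2}$ is obtained by multiplying $S$ and $R$ by that constant.

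### Previous work

The correspondence for the Q-type equations is due to Bazhanov, Mangazeev, Sergeev and Kels [4–6]. The only proof of the H-type theorem that I know is the one in [3]. Later work such as [7] quotes it.

That proof takes the hyperbolic beta integral [8] as input. It derives nine relations (1) from it through separate limits under the integral sign, and then makes ten separate quasi-classical computations. As Kels notes, most of the nine relations are equivalent to known integrals of Barnes, de Branges, Wilson, Ruijsenaars, Stokman and van de Bult [8–13]. One can therefore replace limits by citations, but this moves the work elsewhere.

### What is new

The theorem and the integral evaluations below are known. The contribution is the proof.

- It assumes no beta integral and never degenerates one relation into another. Its only special-function inputs are the standard gamma function properties (G1) and (G2).
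- One pair of elementary functions $P,N$ gives both halves of the theorem. If $\Delta$ is the integrand, the saddle point equation is $P=N$, and (1) follows from $\int(P-N)\Delta=0$.
- In the remaining cases, (1) only says that plane waves are eigenfunctions of a convolution.
- No dilogarithm is computed.

Evaluating a beta integral by a first-order recurrence is a classical method; see Askey [14], Rahman and Suslov [15], and Spiridonov [16]. Recurrences have also been used for star-triangle relations with discrete spins [17]. The three-leg forms go back to [1, 18].

Sections 2–4 prove the theorem. Kels also gives a second solution for three of the equations. These are not needed for the theorem, but Section 5 obtains them by the same argument.

## 2. The gamma function

Let $\kappa=0$ (rational case) or $\kappa=1$ (hyperbolic case). Put

$$e(w)=e^{i\kappa w},\qquad \eta=\tfrac12(\pi+\kappa\hbar),\qquad \gamma(w)=\eta-\kappa\operatorname{Re}w.$$

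For $\kappa=0$, let $[w]=w$ and $G(w)=\hbar^{w/\hbar-1/2}\,\Gamma(w/\hbar)$. For $\kappa=1$, let $[w]=2\sin w$ and

$$G(w)=\exp\int_0^\infty\left(\frac{\sinh((\pi+\hbar-2w)\xi)}{2\sinh(\pi\xi)\sinh(\hbar\xi)}-\frac{\pi+\hbar-2w}{2\pi\hbar\xi}\right)\frac{d\xi}{\xi}.$$

The latter is Ruijsenaars' hyperbolic gamma function with periods $\pi,\hbar$, evaluated at $i(w-\eta)$. A sign $\pm$ inside $G$ or a bracket denotes the product over both signs.

We use two standard facts. For $\kappa=0$ they are the functional equation of $\Gamma$ and Stirling's formula. For $\kappa=1$ see [19, §III.A].

**(G1)** $G$ is holomorphic and zero-free in the strip $0<\operatorname{Re}w<\pi+\hbar$, and $G(w+\hbar)=[w]\,G(w)$. In particular, $G$ has a simple pole at $0$. We call its residue $r$.

**(G2)** For fixed $\hbar$, uniformly on closed substrips,
$$\log|G(w)|=-\gamma(w)\,|\operatorname{Im}w|/\hbar+O(\log(2+|w|)).$$

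We say that a function of $w$ *decays at rate* $\lambda$ if it is bounded by a polynomial times $e^{-\lambda|\operatorname{Im}w|/\hbar}$. It *grows at rate* $\lambda$ if it decays at rate $-\lambda$. Thus $G$ decays at rate $\gamma$, and $1/G$ grows at rate $\gamma$.

**Lemma 1.** *There is a holomorphic function $g$ on $0<\operatorname{Re}w<\pi$ such that $\log G(w)=\hbar^{-1}g(w)+O(1)$ locally uniformly as $\hbar\to0$, and $e^{g'(w)}=[w]$.*

*Proof.* For $\kappa=0$, Stirling's formula gives $g=w\log w-w$. For $\kappa=1$, put
$$g(w)=\int_0^\infty\left(\frac{\sinh((\pi-2w)\xi)}{2\sinh(\pi\xi)}-\frac{\pi-2w}{2\pi}\right)\frac{d\xi}{\xi^2}.$$
The bound $|1/\sinh(\hbar\xi)-1/(\hbar\xi)|\le\hbar\xi/6$ gives $\log G(w)=\hbar^{-1}g(w-\hbar/2)+O(\hbar)$. Letting $\hbar\to0$ in $G(w+\hbar)/G(w)=[w]$ then gives $e^{g'(w)}=[w]$. ∎

## 3. Two integrals

Let $n=2$ or $3$. Take parameters $a_1,a_2,b_1,\dots,b_n$ with sum $s$. Let $D$ be the convex domain in which all parameters have positive real part and $\operatorname{Re}s<\pi$. Define

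$$
\begin{aligned}
n=2:\quad&\Delta(t)=e\Big(\frac{st}{\hbar}\Big)\prod_iG(a_i+t)\prod_jG(b_j-t),
&&\Pi=e\Big(\frac{b_1b_2-a_1a_2}{\hbar}\Big)\frac{\prod_{i,j}G(a_i+b_j)}{G(s)},\\
n=3:\quad&\Delta(t)=\frac{\prod_iG(a_i+t)\prod_jG(b_j-t)}{G(s-t)},
&&\Pi=\frac{\prod_{i,j}G(a_i+b_j)}{\prod_jG(s-b_j)}.
\end{aligned}
$$

**Proposition 2.** *On $D$ we have $I:=\int_{\mathbb R}\Delta(i\sigma)\,d\sigma=2\pi r\,\Pi$.*

*Proof.* Adding the rates in (G2) shows that $\Delta$ decays at rate $4\eta-2\kappa\operatorname{Re}s>0$, locally uniformly on $D$. Hence $\rho=I/\Pi$ is holomorphic on $D$.

Write $c=b_1$ and define:

| $n$ | $P(t)$ | $N(t)$ | $\ell(t)$ | $B$ |
|---|---|---|---|---|
| $2$ | $e(s)[a_1+t][a_2+t]$ | $[b_1-t][b_2-t]$ | $e(t)[c-t]$ | $e(s-b_2)[s]$ |
| $3$ | $[a_1+t][a_2+t]$ | $\dfrac{[b_1-t][b_2-t][b_3-t]}{[s-t]}$ | $\dfrac{[c-t]}{[s-t]}$ | $[s-b_2][s-b_3]$ |

By (G1), the shift $c\mapsto c+\hbar$, which also shifts $s$, multiplies $\Delta$ by $\ell$ and multiplies $\Pi$ by $P(c)/B$. These two multipliers are linked by the identity

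$$P(t)-N(t)=P(c)-B\,\ell(t).\tag{2}$$

To check (2), note first that its two sides agree at $t=c$.

- For $n=2$, each side is $st+\text{const}$ if $\kappa=0$, and $-i[s]e^{i(a_1+a_2+2t)}+\text{const}$ if $\kappa=1$.
- For $n=3$, multiply by $[s-t]$. The definition of $s$ cancels the terms $t^3,t^2$ if $\kappa=0$, and the terms $e^{3it},e^{-3it}$ if $\kappa=1$. Both sides are then linear combinations of $[c-t]$ and $[s-t]$. They also agree at $t=s$, so they are equal.

**Step 1: $\rho$ is periodic in $c$.** By (G1), the function $\Psi=N\Delta$ is obtained from $\Delta$ by replacing each factor $G(\,\cdot-t)$ with $G(\,\cdot+\hbar-t)$. So $\Psi$ is holomorphic for $0\le\operatorname{Re}t\le\hbar$, and it decays there at rate $2\pi-2\kappa\operatorname{Re}s>0$. Also $\Psi(t+\hbar)=P(t)\Delta(t)$. Cauchy's theorem gives

$$\int_{i\mathbb R}(P-N)\,\Delta\,dt=\int_{i\mathbb R}\big(\Psi(t+\hbar)-\Psi(t)\big)\,dt=0.\tag{3}$$

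By (2), this says $B\,I(c+\hbar)=P(c)\,I(c)$. Thus $\rho(c+\hbar)=\rho(c)$ whenever both points lie in $D$.

**Step 2: $\rho$ is independent of the $b_j$.** Fix the parameters other than $c$, with $d=\operatorname{Re}(s-c)$ so small that $2d+\hbar<(\pi+\hbar)/2$. By Step 1, $\rho$ extends to an entire $\hbar$-periodic function of $c$. We bound it on the period strip $d\le\operatorname{Re}c\le d+\hbar$, where $\gamma(c)\ge\gamma(s)>0$.

By (G2), the factor $G(c-t)$ for $n=2$, or $G(c-t)/G(s-t)$ for $n=3$, is polynomially bounded in $c$ and $t\in i\mathbb R$. The rest of $\Delta$ has modulus independent of $\operatorname{Im}c$, and it decays in $t$ at rate $3\eta-\kappa(d+\operatorname{Re}s)>0$. So $I$ is polynomially bounded in $c$. Also $1/\Pi$ grows in $c$ at rate
$$\gamma(a_1+c)+\gamma(a_2+c)+\kappa d\le2\eta<2\pi.$$

Hence $\rho=o(e^{2\pi|\operatorname{Im}c|/\hbar})$, and all its nonconstant Fourier coefficients vanish. So $\partial\rho/\partial c=0$ on an open subset of $D$, and therefore on all of $D$. By symmetry, the same holds for every $b_j$.

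**Step 3: the value of $\rho$.** For imaginary $\tau$, substitute $a_i\mapsto a_i+\tau$ and $b_j\mapsto b_j-\tau$. Translating the integration variable shows that $I$ is multiplied by $e(-s\tau/\hbar)$ if $n=2$, and by $1$ if $n=3$. The same is true of $\Pi$. Together with Step 2, this shows that $\rho$ depends only on $a=a_1-a_2$.

Now take all parameters small and positive, with $a_2=b_2=\nu$ and $a_1=a+\nu$, and let $\nu\to0$. The function $\Delta(i\sigma)/G(2\nu)$ is the Poisson kernel $2\nu/(\nu^2+\sigma^2)$, of mass $2\pi$, times a function of $(\nu,\sigma)$ that is bounded and continuous up to $\nu=0$. Therefore

$$\frac{I}{G(2\nu)}\longrightarrow2\pi r\cdot
\begin{cases}G(a)G(b_1),&n=2,\\ G(a)G(b_1)G(b_3)/G(a+b_1+b_3),&n=3.\end{cases}$$

Direct substitution shows that $\Pi/G(2\nu)$ has the same limit without the factor $2\pi r$. So $\rho=2\pi r$ for small $a>0$, and hence everywhere. ∎

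## 4. Proof of the theorem

In this section $S=1$. We write the weights in the variables
$$t=i\sigma_0,\qquad p=i\sigma_1,\qquad q=\tfrac\pi2+i\sigma_2,\qquad z=i\sigma_3.$$

### 4.1. Three solutions

All three solutions use
$$\overline W(\theta|t,z)=G(\theta+t-z)\,G(\theta-t+z).\tag{4}$$

**Solution A.** Put $R=2\pi r\,G(2\theta_3)$ and
$$V(\theta|q,t)=\frac{G(q-\theta+t)}{G(q+\theta-t)},\qquad \overline V(\theta|p,t)=G(\theta\pm p-t),\qquad W(\theta|q,p)=\frac{G(q-\theta\pm p)}{G(q+\theta\pm p)}.$$

**Solution B.** Put $R=2\pi r\,G(2\theta_3)\,e((\theta_2^2-\theta_1^2)/\hbar)$ and
$$
\begin{aligned}
V(\theta|q,t)&=e\big((q+\theta)t/\hbar\big)\,G(q-\theta+t),\\
\overline V(\theta|p,t)&=e\big(-(p+\theta)t/\hbar\big)\,G(\theta-p-t),\\
W(\theta|q,p)&=e\big(-\theta(p+q)/\hbar\big)\,G(q-p-\theta)/G(q-p+\theta).
\end{aligned}
$$

For A and B, relation (1) is Proposition 2 with $n=3$ and $n=2$ respectively, at the following point of $D$:
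$$a_1=q-\theta_2,\quad a_2=\theta_3-z,\qquad b_1=\theta_1-p,\quad b_2=\theta_3+z,\quad b_3=\theta_1+p.$$
Here $b_3$ is omitted for $n=2$. Indeed,

$$(a_i+b_j)=\begin{pmatrix}q-\theta_3-p&q-\theta_1+z&q-\theta_3+p\\ \theta_2-p-z&2\theta_3&\theta_2+p-z\end{pmatrix}.$$

For $n=3$ we have $s=q+\theta_2$. For $n=2$ we have $s=q-p+\theta_3$ and
$$b_1b_2-a_1a_2=\theta_2^2-\theta_1^2-\theta_3(p+q)+(q-p-\theta_3)z.$$

**Solution C.** Let $\overline W(\theta|\sigma_0,\sigma_3)=k_\theta(\sigma_0-\sigma_3)$ for any nonzero $k_\theta\in L^1(\mathbb R)$. Put $R=1$ and
$$V=e^{i\sigma_2\sigma_0/\hbar},\qquad\overline V=e^{-i\sigma_1\sigma_0/\hbar},\qquad W(\theta|\sigma_2,\sigma_1)=\int_{\mathbb R}k_\theta(\sigma)\,e^{i(\sigma_2-\sigma_1)\sigma/\hbar}\,d\sigma.$$
Then (1) is the substitution $\sigma_0=\sigma+\sigma_3$. Moreover $W\not\equiv0$, because the Fourier transform is injective. Unless stated otherwise we use the kernel (4), which is integrable by (G2).

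This proves part 1 for A, B and C.

### 4.2. Their saddle point equations

In these integrands, every argument of $G$ is independent of $\hbar$ and has real part in $(0,\pi)$. So Lemma 1 gives part 2. It also shows that a factor $G(w+t)$ contributes $[w+t]$ to $\exp(\partial_t\mathcal A)$, and a factor $G(w-t)$ contributes $1/[w-t]$. The saddle point equation is therefore

$$M\cdot\frac{[\theta_3+t-z]}{[\theta_3-t+z]}=1,\tag{5}$$

where
$$M_A=\frac{[q\pm(t-\theta_2)]}{[\theta_1-t\pm p]},\qquad M_B=\frac{e(q+\theta_2)\,[q-\theta_2+t]}{e(p+\theta_1)\,[\theta_1-p-t]},\qquad M_C=e^{\sigma_2-\sigma_1}.$$
For A and B, equation (5) is exactly $P=N$.

Choose $u,y$ and a function $\phi$ from this table.

| $\kappa$ | Solution | $u$ | $y$ | $\phi(w)$ | $H$ |
|---|---|---|---|---|---|
| 1 | A | $-2\cos2p$ | $-2\cos2q$ | $w^{-1}+w$ | $H3^{1,1}$ |
| 1 | B | $-e^{2ip}$ | $-e^{2iq}$ | $w^{-1}$ | $H3^{1,0}$ |
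| 1 | C | $-e^{\sigma_1}$ | $e^{\sigma_2}$ | $0$ | $H3^{0,0}$ |
| 0 | A | $p^2$ | $q^2$ | $-w^2$ | $H2^1$ |
| 0 | B | $p$ | $q$ | $w$ | $H2^0$ |
| 0 | C | $-e^{\sigma_1}$ | $e^{\sigma_2}$ | $0$ | $H1^1$ |

**The case $\kappa=1$.** Put $(x,v,\alpha,\beta)=(e^{2it},e^{2iz},e^{2i\theta_1},e^{2i\theta_2})$. Using $[w\pm w']=2\cos2w'-2\cos2w$ for A, we have in all three rows
$$M=-\frac{y+\phi(x/\beta)}{u+\phi(x/\alpha)},\qquad\frac{[\theta_3+t-z]}{[\theta_3-t+z]}=\frac{\beta x-\alpha v}{\beta v-\alpha x}.$$
So (5) becomes
$$\big(y+\phi(x/\beta)\big)(\beta x-\alpha v)+\big(u+\phi(x/\alpha)\big)(\beta v-\alpha x)=0.$$
For $\phi(w)=\delta w^{-1}+\varepsilon w$, the left side expands to $H3^{\delta,\varepsilon}$.

**The case $\kappa=0$.** Put $(x,v,\alpha,\beta)=(t,z,\theta_1,\theta_2)$. Then $M=-(y+\phi(x-\beta))/(u+\phi(x-\alpha))$, and (5) becomes
$$\big(y+\phi(x-\beta)\big)(\beta-\alpha+x-v)+\big(u+\phi(x-\alpha)\big)(\beta-\alpha-x+v)=0.$$
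For $\phi(w)=-w^2,\ w,\ 0$, the left side expands to $-H2^1,\ -H2^0,\ -H1^1$ respectively.

**The equation $H3^{0,1}$.** Replace $x,v,\alpha,\beta$ by their reciprocals in $H3^{1,0}$ and multiply by $-xv\alpha\beta$. The result is $H3^{0,1}$, so solution B with $\kappa=1$ covers this equation too.

**The equation $H1^0$.** Use solution C with $k_\theta(\sigma)=|\sigma|^{2i\theta/\hbar}e^{-|\sigma|}$. Then
$$\mathcal A=i(\sigma_2-\sigma_1)\sigma_0+2i\theta_3\log|\sigma_0-\sigma_3|.$$
The saddle point equation is $\sigma_2-\sigma_1+2\theta_3/(\sigma_0-\sigma_3)=0$. This is $H1^0=0$ in the variables
$$(x,u,y,v,\alpha,\beta)=(\sigma_0,-\sigma_1,-\sigma_2,\sigma_3,\theta_1,\theta_2).$$

All eight equations have been obtained, and the theorem is proved. ∎

## 5. Supplement: the second solutions

Write $H^*$ for $H$ with $(x,v)\leftrightarrow(u,y)$. This is the same equation with its vertices relabelled, and $H^*=H$ when $\varepsilon=0$. Kels's table of solutions [3, Table 2] includes such relabelled forms, and we now obtain them all.

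**The form $(H3^{0,1})^*$.** In $H3^{1,0}$, invert $u,y,\alpha,\beta$ instead of $x,v,\alpha,\beta$.

**The form $(H1^1)^*$.** Use solution C with the integrable kernel $k_\theta(\sigma)=|2\sinh(\sigma/2)|^{2i\theta/\hbar-1/2}$. Its saddle point equation is
$$\sigma_2-\sigma_1+\theta_3\coth\frac{\sigma_0-\sigma_3}2=0.$$
This is $(H1^1)^*=0$ with $(x,u,y,v,\alpha,\beta)=(e^{\sigma_0},\sigma_1,\sigma_2,e^{\sigma_3},\theta_1,\theta_2)$.

**The forms $(H3^{1,1})^*$ and $(H2^1)^*$.** Take parameters $b_1=c,b_2,b_3,b_4$ with sum $s$, and define $D$ as before. Put $S(t)=-[2t]\sin(2\pi t/\hbar)$ and

$$\Delta=S(t)\prod_jG(b_j\pm t),\qquad\Pi=\frac{\prod_{i<j}G(b_i+b_j)}{G(s)},$$

$$P=\frac{\prod_j[b_j+t]}{[2t]},\qquad N=\frac{\prod_j[b_j-t]}{[2t]},\qquad\ell=[c\pm t],\qquad B=[s].$$

Again $c\mapsto c+\hbar$ multiplies $\Delta$ by $\ell$ and $\Pi$ by $P(c)/B$, where $P(c)=\prod_{j>1}[c+b_j]$. Identity (2) also holds. Each side is $st^2+\text{const}$ if $\kappa=0$, or $-2[s]\cos2t+\text{const}$ if $\kappa=1$, and for generic $c$ the sides agree at $t=c$.

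Since $S$ grows at rate $4\eta$, the function $\Delta$ decays at the same rate as before. Step 1 applies word for word to
$$\Psi=N\Delta=-\sin(2\pi t/\hbar)\prod_jG(b_j+t)\,G(b_j+\hbar-t).$$
In Step 2, the factor $G(c\pm t)$ is polynomially bounded, the rest of $\Delta$ decays at rate $2\eta-2\kappa d>0$, and $1/\Pi$ grows at rate $2\gamma(c)\le2\eta$. Hence $\rho=I/\Pi$ is independent of all four parameters. It is positive, since $\Delta\ge0$ on $i\mathbb R$ and $\Pi>0$ for real parameters.

At $b=(\theta_1-p,\ \theta_3+z,\ \theta_3-z,\ q-\theta_2)$, the identity $I=\rho\,\Pi$ is (1), with $R=\rho\,G(2\theta_3)$ and
$$V=G(q-\theta\pm t),\quad\overline V=G(\theta-p\pm t),\quad\overline W=G(\theta\pm t\pm z),\quad W=\frac{G(q-p-\theta)}{G(q-p+\theta)}.$$

The expansion follows from Lemma 1 and $\log S=2\pi|\sigma_0|/\hbar+O(1)$. The latter term contributes the factor $1$ to $\exp(\partial_t\mathcal A)$, so the saddle point equation is again $P=N$. By (2), it reads
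$$[q-p-\theta_3]\,[\theta_2-p\pm z]=[q-p+\theta_3]\,[\theta_1-p\pm t].$$
This is equation (5) for solution A with $(t,z)\leftrightarrow(p,q)$. By Section 4.2, it is $(H3^{1,1})^*=0$ for $\kappa=1$ and $(H2^1)^*=0$ for $\kappa=0$. ∎

**Remark.** For solution B and for the solution just constructed, $P-N$ is a $t$-independent multiple of the quad polynomial, which is affine in $x$. So (3) says that the mean $\int x\,\Delta\big/\int\Delta$ satisfies the quad equation exactly, for every $0<\hbar<\pi$.
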